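\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{W^{1,p}_0(\Omega)}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{Rates of convergence for solutions of Trudinger's equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hynd and Lindgren proved that rescaled solutions of the Dirichlet problem for $\partial_t(|v|^{p-2}v)=\Delta_pv$ tend to an extremal of the Poincar\'e inequality. We show that this convergence is exponential on every bounded domain in $\R^n$ if and only if $p\le 2$ or $p>n$. In these cases, and for all $p$ on Lipschitz domains, the optimal exponent for a nonzero limit is the spectral gap of the linearized equation. When $2<p\le n$, the optimal rate on general domains is $t^{-1/(p-2)}$. We also characterize the solutions whose limit is zero.
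\end{abstract}

\section{Introduction}
Let $\Omega\subset\R^n$ be a bounded domain, $1<p<\infty$ and $q=p/(p-1)$. Our subject is the following problem for {\it Trudinger's equation} \cite{Tr68}:
\begin{equation}\label{IVP}
\begin{cases}
\partial_t(|v|^{p-2}v)=\Delta_pv&\text{in }\Omega\times(0,\infty),\\
v=0&\text{on }\partial\Omega\times[0,\infty),\\
v=g&\text{on }\Omega\times\{0\}.
\end{cases}
\end{equation}
The datum $g\in L^p(\Omega)$ may change sign. Let $\lambda$ be the best constant in the Poincar\'e inequality $\lambda\|w\|_p^p\le\|Dw\|_p^p$ on $\W$. The extremals are the multiples of one function $\vp>0$ with $\|\vp\|_p=1$, which solves
\begin{equation}\label{EV}
-\Delta_p\vp=\lambda\vp^{p-1}.
\end{equation}
The other Dirichlet eigenvalues of $-\Delta_p$ have an infimum $\lambda^*>\lambda$, and their eigenfunctions change sign \cite{Li}.

Hynd and Lindgren \cite[Theorem 1]{HL} showed that for every weak solution there is $c\in\R$ with
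\begin{equation}\label{lim}
u(t):=e^{\lambda t/(p-1)}v(\cdot,t)\to c\vp\quad\text{in }L^p(\Omega)\text{ as }t\to\infty.
\end{equation}
They also constructed a weak solution for which the limit holds in $\W$. By Otto's uniqueness argument \cite{Ot}, that solution is the only one; see \cite{ALP,AP} for recent extensions of this argument. Stan and V\'azquez \cite{SV} had proved uniform convergence for nonnegative solutions on $C^{2,\alpha}$ domains. We know of no earlier rate in \eqref{lim} for $p\neq2$, and our aim is to find the optimal one. For scalars and vectors we write
$$J(a)=|a|^{p-2}a,\qquad V(a)=|a|^{(p-2)/2}a.$$

\medskip
{\bf Exponential convergence}. The function $u$ solves $\partial_tJ(u)=\Delta_pu+\lambda J(u)$. The linearization of this equation at $\vp$ is $(\partial_th,\phi)+Q(h,\phi)=0$, where
$$
(h,\phi)=\int_\Omega\vp^{p-2}h\phi\,dx,\qquad Q(h,\phi)=\frac1{p-1}\int_\Omega DJ(D\vp)Dh\cdot D\phi\,dx-\lambda(h,\phi).
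$$
We consider $Q$ on the completion $X$ of
$$X_0=\Big\{h\in\W:\ \|h\|_X^2:=\int_\Omega|D\vp|^{p-2}|Dh|^2dx<\infty\Big\}.$$

\begin{mainthm}\label{T1}
Assume that
\begin{equation}\label{hyp}
p\le2,\qquad\text{or}\qquad p>n,\qquad\text{or}\qquad\Omega\text{ is Lipschitz}.
\end{equation}
(i) The spectrum of $Q$ relative to $(\cdot,\cdot)$ consists of eigenvalues $0=\gamma_0<\gamma_1\le\gamma_2\le\dots\to\infty$.\\
(ii) For every weak solution of \eqref{IVP} with $c\ne0$, the limit
$$
r=\lim_{t\to\infty}-\frac1t\log\|V(Du(t))-V(cD\vp)\|_2
$$
exists and belongs to $\{\gamma_1,\gamma_2,\dots\}\cup\{\infty\}$. If $p\le2$, the norm may be replaced by $\|D(u(t)-c\vp)\|_p$.\\
(iii) For all $g$ in a nonempty open subset of $L^p(\Omega)$, we have $c\neq0$ and $r=\gamma_1$.
\end{mainthm}

Let $c\ne0$ and $\beta<\gamma_1$. For $p\le2$, the error in \eqref{lim} is thus $O(e^{-\beta t})$ in $\W$. For $p>2$, inequality \eqref{elem} below shows that it is $O(e^{-2\beta t/p})$ in $\W$, and that $J(Du)$ converges in $L^q$ with error $O(e^{-\beta t})$. The theorem identifies the exponent; we do not claim these bounds at $\beta=\gamma_1$.

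\medskip
{\bf The range $2<p\le n$}. Without \eqref{hyp}, the optimal rate is algebraic.

\begin{mainthm}\label{T2}
(i) Let $p>2$ and let $\Omega$ be any bounded domain. Every weak solution of \eqref{IVP} satisfies
$$\|D(u(t)-c\vp)\|_p=O\big(t^{-1/(p-2)}\big)\quad\text{as }t\to\infty.$$
(ii) Let $2<p\le n$, and let $\eta:(0,\infty)\to(0,1]$ decrease to $0$. There are a bounded domain $\Omega\subset\R^n$ and a positive weak solution of \eqref{IVP} such that
$$\|D(u(t)-c\vp)\|_p>\eta(t)\,t^{-1/(p-2)}$$
for arbitrarily large $t$.
\end{mainthm}

\medskip
{\bf Vanishing limits}. In \cite{HL}, $c\ne0$ is verified when $g$ lies above a positive extremal or below a negative one. The next theorem gives a necessary and sufficient condition, and a rate when $c=0$.

\begin{mainthm}\label{T3}
Let $p$ and $\Omega$ be arbitrary and $g\not\equiv0$. Then $\Lambda(t)=\|Dv(t)\|_p^p/\|v(t)\|_p^p$ is defined and nonincreasing for $t>0$, and its limit $\Lambda_\infty$ is an eigenvalue of $-\Delta_p$. We have $c\ne0$ if and only if $\Lambda_\infty=\lambda$. This holds in particular if $g\ge0$, or if $g\in\W$ and $\|Dg\|_p^p<\lambda^*\|g\|_p^p$. If $c=0$, then $\|Du(t)\|_p=O(e^{-(\lambda^*-\lambda)t/(p-1)})$.
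\end{mainthm}

Together, the three theorems show that {\it the limit \eqref{lim} is attained exponentially fast in $\W$, for all bounded domains and all data, exactly when $p\le2$ or $p>n$}. In the plane this is every $p$.

\medskip
{\bf Related work}. On smooth domains, the form $Q$ was studied by Tak\'a\v c \cite{Ta} and by Fleckinger-Pell\'e and Tak\'a\v c \cite{FT}, who proved a stability estimate for the Poincar\'e inequality when $p>2$. Yessirkegenov and Zhangirbayev \cite{YZ} recently obtained such estimates for all $p$, on convex and on $C^2$ domains. Our passage from nonlinear to quadratic energies is in the spirit of Figalli and Zhang \cite{FZ}. Rates governed by a linearized operator are known for the fast diffusion equation \cite{BF,CMS}. The main new points here are the compactness of the linearized problem without boundary regularity and the example in Theorem \ref{T2}.

\medskip
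Section \ref{S2} collects estimates for weak solutions, and Section \ref{S3} treats the linearized problem. We prove Theorem \ref{T1} in Section \ref{S4}, Theorems \ref{T2}(i) and \ref{T3} in Section \ref{S5}, and Theorem \ref{T2}(ii) in Section \ref{S6}. Two facts about extremals are left to the appendices.

\section{Weak solutions}\label{S2}
Unmarked integrals are over $\Omega$. Put
$$R(a,b)=|a+b|^p-|a|^p-pJ(a)\cdot b,\qquad \Phi(a,b)=(|a|+|b|)^{p-2}|b|^2.$$
We use the standard equivalences, whose constants depend only on $p$,
\begin{equation}\label{elem}
\begin{gathered}
R(a,b)\simeq(J(a+b)-J(a))\cdot b\simeq|V(a+b)-V(a)|^2\simeq\Phi(a,b),\\
\int_0^1DJ(a+\theta b)\,d\theta\simeq(|a|+|b|)^{p-2}I.
\end{gathered}
\end{equation}
The Poincar\'e deficit is $E(w)=\|Dw\|_p^p-\lambda\|w\|_p^p$.

As in \cite{HL}, a {\it weak solution} of \eqref{IVP} is a distributional solution in $L^\infty(0,\infty;L^p(\Omega))\cap L^p(0,\infty;\W)$ with $v(0)=g$. We take the following from \cite[Section 2]{HL}. A weak solution is continuous into $L^p(\Omega)$. The maps $t\mapsto J(v)\in W^{-1,q}(\Omega)$ and $t\mapsto\|v\|_p^p$ are locally absolutely continuous, and
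\begin{equation}\label{mass}
\frac d{dt}\|v\|_p^p=-q\|Dv\|_p^p,\qquad\text{so that}\qquad\frac d{dt}\|u\|_p^p=-qE(u).
\end{equation}
Moreover, the implicit scheme $J(v^k)-J(v^{k-1})=\tau\Delta_pv^k$, $v^0=g$, converges to a weak solution along a sequence $\tau\to0$, in $L^p(\Omega)$ and locally uniformly in time.

The first lemma is due to Otto \cite{Ot}. We recall his argument to show that it needs no regularity of $\partial\Omega$.

\begin{lem}\label{otto}
If $v,\tilde v$ are weak solutions, then $\int(J(v(t))-J(\tilde v(t)))^+$ is nonincreasing in $t$.
\end{lem}
\begin{proof}
Let $\theta(z)=\min\{z^+/\sigma,1\}$ and $k\in\W$. The functionals
$$\int\!\int_k^{v(t)}\theta(z-k)\,dJ(z)\,dx,\qquad\int\!\int_{\tilde v(t')}^k\theta(k-z)\,dJ(z)\,dx$$
are convex in $J(v(t))$ and $J(\tilde v(t'))$. Their subgradients $\theta(v-k)$ and $-\theta(k-\tilde v)$ lie in $L^p_{loc}([0,\infty);\W)$, so the chain rule for convex functionals applies. Take $k=\tilde v(t')$ in the first and $k=v(t)$ in the second. The $t$-derivative of the first plus the $t'$-derivative of the second equals
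$$-\int\theta'(v-\tilde v)\,(J(Dv)-J(D\tilde v))\cdot(Dv-D\tilde v)\le0.$$
Letting $\sigma\to0$ gives $(\partial_t+\partial_{t'})\int(J(v(t))-J(\tilde v(t')))^+\le0$ in distributions. Since the integral is continuous in $(t,t')$, it is nonincreasing on the diagonal.
\end{proof}

\begin{lem}\label{energy}
Let $g\not\equiv0$. Then $v(t)\in\W\setminus\{0\}$ for $t>0$, and $V(v)\in W^{1,2}_{loc}(0,\infty;L^2(\Omega))$. As measures on $(0,\infty)$,
\begin{equation}\label{diss}
dE(u)\le-\frac4q\|\partial_tV(u)\|_2^2\,dt,\qquad d\Lambda\le-\frac4q\,\frac{\|\partial_tV(v)+\frac q2\Lambda V(v)\|_2^2}{\|v\|_p^p}\,dt.
\end{equation}
The functions $E(u)$ and $\Lambda$ are nonincreasing. If $g\in\W$, all of this holds up to $t=0$.
\end{lem}
\begin{proof}
The Cauchy--Schwarz inequality gives $p(J(a)-J(b))(a-b)\ge\frac4q(V(a)-V(b))^2$ for $a,b\in\R$. Testing the scheme with $v^k-v^{k-1}$ therefore yields
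$$\|Dv^k\|_p^p+\frac4{q\tau}\|V(v^k)-V(v^{k-1})\|_2^2\le\|Dv^{k-1}\|_p^p.$$
Start the scheme at a time $t_0$ with $v(t_0)\in\W$. Its limit is $v$ by Lemma \ref{otto}, so lower semicontinuity gives
$$\|Dv(t)\|_p^p+\frac4q\int_{t_0}^t\|\partial_tV(v)\|_2^2\le\|Dv(t_0)\|_p^p\qquad(t>t_0).$$
Almost every $t_0>0$ is admissible, and hence every $t_0>0$ is. By \eqref{mass}, $\int V(v)\partial_tV(v)=-\frac q2\|Dv\|_p^p$. The product rule now gives \eqref{diss} and the monotonicity, in the case of $\Lambda$ as long as $v\not\equiv0$. Finally, $\frac d{dt}\log\|v\|_p^p=-q\Lambda\ge-q\Lambda(t_0)$, so $v$ never vanishes.
\end{proof}

We note that $v(t)\in L^p(\Omega)$ depends continuously on $g\in L^p(\Omega)$. This follows from Lemma \ref{otto}, the bound $qt\|Dv(t)\|_p^p\le\|g\|_p^p$ and Rellich's theorem.

\begin{cor}\label{eig}
If $g\not\equiv0$, then $\Lambda_\infty$ is an eigenvalue, and it equals $\lambda$ if $g\ge0$. If $\Lambda_\infty>\lambda$, then $c=0$ and $\|Du(t)\|_p=O(e^{-(\lambda^*-\lambda)t/(p-1)})$.
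\end{cor}
\begin{proof}
Let $v_k(t)=v(k+t)/\|v(k)\|_p$. Along a subsequence, $v_k(0)\to\psi$ in $L^p$ with $\|\psi\|_p=1$, and $v_k$ converges to the solution $v_\infty$ with datum $\psi$. By \eqref{diss}, $\partial_tV(v_k)+\frac q2\Lambda_\infty V(v_k)\to0$ in $L^2(\Omega\times(0,1))$. Hence $v_\infty=e^{-\Lambda_\infty t/(p-1)}\psi$ for $t\le1$, and $-\Delta_p\psi=\Lambda_\infty J(\psi)$. If $g\ge0$, then $\psi\ge0$ by Lemma \ref{otto}, so $\Lambda_\infty=\lambda$. The last claim follows from $\|v(t)\|_p^p\le e^{-q\Lambda_\infty t}\|g\|_p^p$ and $\Lambda(t)\le\Lambda(1)$ for $t\ge1$.
\end{proof}

To measure the distance from $w$ to $b\vp$, where $b\in\R$, we set
\begin{align*}
G(w|b)&=\|V(Dw)-V(bD\vp)\|_2^2,\\
H(w|b)&=(q-1)\int R(w,b\vp-w)=\|w\|_p^p+(q-1)|b|^p-qb\int J(w)\vp.
\end{align*}
By \eqref{elem}, $H(w|b)\simeq\int\Phi(b\vp,w-b\vp)$. Define $a=a(w)$ by $J(a)=\int J(w)\vp$. Then
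\begin{equation}\label{pyth}
H(w):=\min_bH(w|b)=\|w\|_p^p-|a|^p,\qquad H(w|b)=H(w)+H(a\vp|b).
\end{equation}

\begin{lem}\label{rel}
For $b\in\R$ and $0<t\le T$,
$$H(u(t)|b)\le e^{Ct}H(g|b),\qquad tG(u(t)|b)+\int_0^TE(u)\,d\tau\le C_TH(g|b),$$
with constants independent of $g$ and $b$.
\end{lem}
\begin{proof}
Let $w=u-b\vp$. By \eqref{mass}, \eqref{EV} and \eqref{elem},
\begin{align*}
\frac d{dt}H(u|b)&=-q\int(J(Du)-J(bD\vp))\cdot Dw+q\lambda\int(J(u)-J(b\vp))w\\
&\le-C^{-1}G(u|b)+CH(u|b).
\end{align*}
This bounds $H(u(t)|b)$ and $\int_0^TG(u|b)$. Equation \eqref{EV} also gives $E(u)=\int R(bD\vp,Dw)-\lambda\int R(b\vp,w)$, so $E\le CG$ and $G\le C(E+H)$. It remains to use $tE(u(t))\le\int_0^tE(u)$.
\end{proof}

\section{The linearized problem}\label{S3}
The function $\vp$ is $C^1$ in $\Omega$ and smooth in $O=\{D\vp\neq0\}$. Since the right side of \eqref{EV} is bounded and positive, $\Omega\setminus O$ has measure zero \cite{Lou}. We write
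$$\xi=D\vp/\vp,\qquad s=|\xi|,\qquad A=DJ(\xi).$$

\begin{lem}\label{hardy}
For $w\in\W$,
\begin{equation}\label{picone}
\|sw\|_p\le q\|Dw\|_p,\qquad E(w)=\int R(w\xi,Dw-w\xi).
\end{equation}
For $h\in X_0$ and $f=h/\vp$,
\begin{equation}\label{ground}
\int(1+s^p)\vp^{p-2}h^2\le C\|h\|_X^2,\qquad Q(h,h)=\frac1{p-1}\int\vp^pADf\cdot Df.
\end{equation}
\end{lem}
\begin{proof}
These are the usual Hardy and Picone relations; compare \cite{AH}. For $w\in C_c^\infty(\Omega)$, testing \eqref{EV} with $|w|^p\vp^{1-p}$ gives $\int(\lambda+(p-1)s^p)|w|^p=p\int J(w\xi)\cdot Dw$. This implies \eqref{picone}, which extends by density. For bounded $h\in X_0$, testing with $h^2/(\vp+\delta)$ gives
$$\lambda\int\frac{\vp^{p-1}h^2}{\vp+\delta}+\int\frac{|D\vp|^ph^2}{(\vp+\delta)^2}=2\int\frac{hJ(D\vp)\cdot Dh}{\vp+\delta}\le\frac12\int\frac{|D\vp|^ph^2}{(\vp+\delta)^2}+2\|h\|_X^2.$$
As $\delta\to0$ we obtain the inequality in \eqref{ground}, and then the identity by dominated convergence. Unbounded $h$ are handled by truncation.
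\end{proof}

Compactness requires one estimate for $p\le2$ and another for $p>2$.

\begin{lem}\label{sing}
If $p\le2$ and $w\in\W$, then $\|\Phi(\vp,w)\|_{n/(n-1)}\le C\int\Phi(D\vp,Dw)$.
\end{lem}
\begin{proof}
We may assume $w\in C_c^\infty(\Omega)$. Put $\Psi=\Phi(\vp,w)$ and $m=(\vp+|w|)^{p-2}|w|$. Then
$$D\Psi=\Psi_1D\vp+\Psi_2Dw,\qquad-\Psi/\vp\le\Psi_1\le0,\qquad|\Psi_2|\le2m.$$
For $a>0$, $x,y\ge0$ and $0<\delta\le1$, we have $(a+x)^{p-2}xy\le\delta\Phi(a,x)+\delta^{-1}\Phi(a,y)$, as is seen by distinguishing $y\le\delta x$ from $y>\delta x$. Also, $\Phi(a,y)$ is nonincreasing in $a$. Taking $a=K\vp$, $x=K|w|$ and $y=|Dw|$, we find
\begin{equation}\label{young}
K^{p-1}m|Dw|\le\delta K^p\Psi+\delta^{-1}\Phi(D\vp,Dw)\qquad\text{whenever }K\ge s.
\end{equation}
Test \eqref{EV} with $\vp^{1-p}\Psi$. As $\Psi_1\le0$,
$$\int(\lambda+(p-1)s^p)\Psi=\int J(\xi)\cdot D\Psi\le2\int s^{p-1}m|Dw|.$$
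By \eqref{young} with $K=s$ and small $\delta$, we get $\int(1+s^p)\Psi\le C\int\Phi(D\vp,Dw)$. Next, $|D\Psi|\le s\Psi+2m|Dw|$, so \eqref{young} with $K=1+s$ gives $\|D\Psi\|_1\le C\int\Phi(D\vp,Dw)$. The Sobolev inequality finishes the proof.
\end{proof}

A local version of the next estimate goes back to Damascelli and Sciunzi \cite{DS}. The condition $p>n$ enters through a refined Kato inequality, of the kind known for $p$-harmonic functions \cite{CCW}.

\begin{lem}\label{kato}
Let $p>2$, and assume that $p>n$ or that $\Omega$ is Lipschitz. Then for $h\in C_c^\infty(\Omega)$,
$$\int_{\{0<s<1\}}\big(s^{p-2}|D\xi|^2+s^{2-p}\big)\vp^{p-2}h^2\le C\|h\|_X^2.$$
\end{lem}
\begin{proof}
1. In $O$, the matrix $M=D\xi$ is symmetric, and \eqref{EV} reads
\begin{equation}\label{log}
\dv J(\xi)=\tr(AM)=-\lambda-(p-1)s^p.
\end{equation}
In particular $s^{2-p}\le Cs^{p-2}|M|^2$, so only the first term needs to be estimated. Differentiating \eqref{log} and using $A\xi=(p-1)J(\xi)$ gives $\dv(\vp^pAD\xi_i)=0$ for each $i$. Consequently
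\begin{equation}\label{boch}
\dv(\vp^pADs)=\vp^pT_2/s,\qquad\text{where }T_1=ADs\cdot Ds,\quad T_2=\tr(MAM)-T_1.
\end{equation}
In an orthonormal basis whose first vector is $\xi/s$,
$$T_1=s^{p-2}\Big((p-1)M_{11}^2+\sum_{j>1}M_{1j}^2\Big),\qquad T_2=s^{p-2}\Big((p-1)\sum_{j>1}M_{1j}^2+\sum_{i,j>1}M_{ij}^2\Big).$$
Thus $T_1+T_2\ge s^{p-2}|M|^2$.

Let $\beta\ge0$ be Lipschitz and vanish near $0$. Put $f=h/\vp$, and test \eqref{boch} with $\beta(s)f^2$, which has compact support in $O$. By the Cauchy--Schwarz inequality and \eqref{ground}, for $0<\sigma\le1/2$,
\begin{equation}\label{test}
\int\vp^pf^2\Big((\beta'-\sigma\beta^2)T_1+\frac\beta sT_2\Big)\le\frac1\sigma\int\vp^pADf\cdot Df\le\frac C\sigma\|h\|_X^2.
\end{equation}
We choose $\beta=(s-\delta)^+$ for $s\le1$, where $0<\delta<1/2$. On $\{\delta<s<1\}$, the bracket in \eqref{test} is then at least $T_1/2+(1-\delta/s)T_2$. It suffices to extend $\beta$ so that the bracket is at least $-Cs^p$ on $\{s\ge1\}$, with $C$ and $\sigma$ independent of $\delta$. Indeed, \eqref{ground} then controls that region, and we can let $\delta\to0$.

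2. Suppose $p>n\ge2$. Where $s\ge1$, \eqref{log} gives $|(p-1)M_{11}+\sum_{j>1}M_{jj}|\le Cs^2$. We also have $\sum_{j>1}M_{jj}^2\ge(\sum_{j>1}M_{jj})^2/(n-1)$. Choose $\sigma$ with $1+\sigma<(p-1)/(n-1)$. Then
$$T_2\ge(1+\sigma)T_1-Cs^{p+2}\qquad\text{on }\{s\ge1\},$$
so the extension $\beta=(1-\delta)/s$ works.

3. Suppose $\Omega$ is Lipschitz, which includes the case $n=1$. By Appendix \ref{AppA}, $s\to\infty$ at $\partial\Omega$. So $\{1\le s\le2\}$ is a compact subset of $O$, and $M$ is bounded there. The extension $\beta=(1-\delta)(2-s)^+$ works.
\end{proof}

\begin{prop}\label{spec}
Under \eqref{hyp}, $X\subset W^{1,1}_{loc}(\Omega)$, and $X$ is compactly and densely embedded in $Y=L^2(\Omega,\vp^{p-2}dx)$. Moreover, Theorem \ref{T1}(i) holds.
\end{prop}
\begin{proof}
Density follows from $C_c^\infty(O)\subset X_0$. If $p\le2$, H\"older's inequality gives $\|Dh\|_p\le C\|h\|_X$. Thus $X=X_0$, and bounded sequences in $X$ have a.e.\ convergent subsequences. Applying Lemma \ref{sing} to $\ve h$ and letting $\ve\to0$ gives $\|\vp^{p-2}h^2\|_{n/(n-1)}\le C\|h\|_X^2$. Compactness follows from Vitali's theorem.

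If $p>2$, then $X_0=\W$ and $C_c^\infty(\Omega)$ is dense in $X$. Lemma \ref{kato} shows that $|D\vp|^{2-p}\in L^1_{loc}$, so $X\subset W^{1,1}_{loc}$. Let $h\in C_c^\infty(\Omega)$ with $\|h\|_X\le1$, and put $k=\vp^{(p-2)/2}h$. By \eqref{ground}, $\int s^{p-2}|Dk|^2\le C$. For $\delta<1/2$, let $\zeta_\delta$ be the piecewise linear function equal to $0$ on $[0,\delta]$ and to $1$ on $[2\delta,\infty)$. Lemma \ref{kato} gives
$$\|k\zeta_\delta(s)\|_{W^{1,2}_0(\Omega)}\le C_\delta,\qquad\|k-k\zeta_\delta(s)\|_2^2\le C\delta^{p-2}.$$
By Rellich's theorem, the set of these functions $k$ is totally bounded in $L^2(\Omega)$. This proves compactness.

Since $Q(h,h)+\lambda(h,h)\simeq\|h\|_X^2$, the spectrum is discrete. The identity in \eqref{ground} extends to $X$. It shows that $Q\ge0$, and that $Q(h,h)=0$ exactly when $D(h/\vp)=0$ a.e., that is, when $h\in\R\vp$.
\end{proof}

We fix an orthonormal basis $e_0=\vp,e_1,e_2,\dots$ of $Y$ consisting of the corresponding eigenfunctions. We also record that
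\begin{equation}\label{HG}
H(w|b)\le CG(w|b)\qquad(b\neq0).
\end{equation}
By homogeneity we may take $b=1$. Then \eqref{HG} follows from Lemma \ref{sing} if $p\le2$, and from \eqref{ground} and the Poincar\'e inequality if $p>2$.

\begin{lem}\label{static}
Assume \eqref{hyp}. Let $u_k\in\W$ and $0<\ve_k\to0$ satisfy $G(u_k|1)\le K\ve_k^2$. Along a subsequence, $h_k=(u_k-\vp)/\ve_k$ converges a.e.\ to some $h\in X$ with $\|h\|_X^2\le CK$, and
\begin{equation}\label{st1}
\frac{H(u_k|1)}{\ve_k^2}\to\frac p2(h,h),\qquad\frac{H(u_k)}{\ve_k^2}\to\frac p2\big((h,h)-(h,\vp)^2\big).
\end{equation}
Furthermore, for all $\phi\in X_0$,
\begin{equation}\label{st2}
\int\frac{J(u_k)-J(\vp)}{(p-1)\ve_k}\,\phi\to(h,\phi),\qquad\int\frac{J(Du_k)\cdot D\phi-\lambda J(u_k)\phi}{(p-1)\ve_k}\to Q(h,\phi).
\end{equation}
\end{lem}
\begin{proof}
Put $w_k=u_k-\vp$. If $p\le2$, H\"older's inequality gives
\begin{equation}\label{hold}
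\|Dw_k\|_p^2\le CG(u_k|1)(1+\|Dw_k\|_p)^{2-p}.
\end{equation}
So $h_k$ is bounded in $\W$, and $\Phi(\vp,w_k)/\ve_k^2$ is equi-integrable by Lemma \ref{sing}. If $p>2$, then $h_k$ is bounded in $X$ and $\ve_k^{-2/p}w_k$ is bounded in $\W$. Hence $\Phi(\vp,w_k)/\ve_k^2\le C(\vp^{p-2}h_k^2+|w_k|^p/\ve_k^2)$ is again equi-integrable, by Proposition \ref{spec} and Rellich's theorem.

Pass to a subsequence such that $h_k\to h$ a.e.\ and weakly in $\W$ or $X$, respectively, and such that $Dw_k\to0$ a.e.\ and in $L^p$. Vitali's theorem gives the first limit in \eqref{st1}.

Let $B_k=\int_0^1DJ(D\vp+\theta Dw_k)\,d\theta$, which tends to $B=DJ(D\vp)$ a.e. By \eqref{elem}, $\|B_k^{1/2}Dh_k\|_2^2\le CK$. Egorov's theorem identifies the weak $L^2$ limit of $B_k^{1/2}Dh_k$ as $B^{1/2}Dh$. In particular, $h\in X$ and $\|h\|_X^2\le CK$. Moreover, $B_k^{1/2}D\phi\to B^{1/2}D\phi$ strongly in $L^2$, because $|B_k|\le C|D\vp|^{p-2}$ if $p\le2$, and $B_k\to B$ in $L^{p/(p-2)}$ if $p>2$. Therefore
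$$\ve_k^{-1}\int(J(Du_k)-J(D\vp))\cdot D\phi=\int B_kDh_k\cdot D\phi\to\int BDh\cdot D\phi.$$
The same argument without gradients gives the first limit in \eqref{st2}, and the second follows using \eqref{EV}.

Taking $\phi=\vp$ shows that $a(u_k)=1+\ve_k(h,\vp)+o(\ve_k)$. Since $H(a\vp|1)\sim\frac p2(a-1)^2$ as $a\to1$, \eqref{pyth} gives the second limit in \eqref{st1}.
\end{proof}

\section{Large time behavior}\label{S4}
In this section we assume \eqref{hyp}. We first show that solutions which start near $\vp$ follow the linearized flow.

\begin{prop}\label{blow}
Let $u_k$ be weak solutions, rescaled as in \eqref{lim}, with $0<\ve_k^2=H(u_k(0)|1)\to0$. There is $h_0\in Y$ with $\frac p2(h_0,h_0)\le1$ such that, along a subsequence,
\begin{equation}\label{m}
\frac{H(u_k(t))}{\ve_k^2}\to m(t):=\sum_{j\ge1}m_je^{-2\gamma_jt}\quad(t>0),\qquad m_j=\frac p2(h_0,e_j)^2.
\end{equation}
Moreover, for $\phi\in X_0$, the functions $y_k^\phi(t)=\int\frac{J(u_k(t))-J(\vp)}{(p-1)\ve_k}\,\phi$ satisfy $y_k^\phi(0)\to(h_0,\phi)$.
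\end{prop}
\begin{proof}
By Lemma \ref{rel}, for $0<t\le T$ we have $G:=G(u_k(t)|1)\le C_T\ve_k^2/t$ and $H(u_k(t)|1)\le e^{Ct}\ve_k^2$. By \eqref{elem} and H\"older's inequality,
$$\Big|\int(J(Du_k)-J(D\vp))\cdot D\phi\Big|\le C_\phi\big(G^{1/2}+G^{1/q}\big),$$
where the last term is absent if $p\le2$. The analogous bound holds without gradients and with $H(u_k(t)|1)$ in place of $G$. The equation for $u_k$ thus gives
$$|y_k^\phi|\le C_{\phi,T},\qquad|(y_k^\phi)'|\le C_{\phi,T}(t^{-1/2}+t^{-1/q})\qquad\text{on }(0,T).$$
So we may assume that $y_k^\phi$ converges pointwise for all $\phi$ in a countable subset of $X_0$ that is dense in $Y$.

For each $t>0$, Lemma \ref{static} applies to $u_k(t)$, and the limits of the $y_k^\phi(t)$ determine the resulting function $h(t)$ uniquely. Hence \eqref{st1} and \eqref{st2} hold for every $t>0$ along a single subsequence. We have $\|h(t)\|_X\le C_Tt^{-1/2}$ and $\frac p2(h(t),h(t))\le e^{Ct}$. By dominated convergence,
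$$(h(t),\phi)-(h(t_0),\phi)=-\int_{t_0}^tQ(h(\tau),\phi)\,d\tau\qquad(0<t_0<t)$$
for $\phi\in X_0$, and by density for $\phi\in X$. Taking $\phi=e_j$ gives $h(t)=\sum_{j\ge0}\alpha_je^{-\gamma_jt}e_j$ with $\frac p2\sum\alpha_j^2\le1$. Set $h_0=\sum\alpha_je_j$. Then \eqref{m} follows from \eqref{st1}, and the last assertion follows from the equicontinuity of $y_k^\phi$ at $0$.
\end{proof}

We now iterate over unit time intervals, in the manner of Simon's three-annulus argument \cite{Si}.

\begin{proof}[Proof of Theorem \ref{T1}(ii)]
For a nonzero solution, let $H_k=H(u(k))$ and $\rho_k=H_k/\|u(k)\|_p^p$. If $H(u(t))$ vanishes at some time, then $u$ is stationary afterwards and $r=\infty$. Otherwise, define $r_k$ by $H_{k+1}=e^{-2r_k}H_k$.

1. Every function $m$ in \eqref{m} satisfies $m(1)\le e^{-2\gamma_1}$. It also has the following property:
\begin{equation}\label{three}
\text{if }m(1)\ge e^{-2\beta}\text{ and }m(2)\le e^{-2\beta}m(1),\text{ then }\beta=\gamma_j\text{ for some }j\ge1.
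\end{equation}
Indeed, the $m_j$ are then not all zero, while
$$\sum_{j\ge1}m_j(e^{-2\gamma_j}-e^{-2\beta})^2\le m(2)-2e^{-2\beta}m(1)+e^{-4\beta}\le0.$$

Let $\beta>0$ not be an eigenvalue. We claim that there is $\delta(\beta)>0$ such that, for every solution and every $k$ with $\rho_k<\delta(\beta)$,
\begin{equation}\label{step}
\beta<\gamma_1\ \Longrightarrow\ r_k\ge\beta,\qquad\text{and}\qquad r_k\le\beta\ \Longrightarrow\ r_{k+1}\le\beta.
\end{equation}
If not, take a sequence of counterexamples in which $\rho_k$ tends to $0$. Translate them in time so that $k=0$, and multiply them by constants so that $a(u(0))=1$. Then $H(u(0)|1)=H_0=\rho_0/(1-\rho_0)\to0$. Proposition \ref{blow} yields a function $m$ that violates one of the two properties above.

2. By \eqref{mass} and Lemma \ref{rel},
\begin{equation}\label{drop}
0\le\|u(k)\|_p^p-\|u(k+1)\|_p^p\le CH_k.
\end{equation}
Together with \eqref{step} for $\beta=\gamma_1/2$, this gives $\delta_0>0$ such that
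\begin{equation}\label{contr}
\rho_k<\delta_0\quad\Longrightarrow\quad\rho_{k+1}\le\frac{e^{-\gamma_1}\rho_k}{1-C\rho_k}\le e^{-\gamma_1/2}\rho_k.
\end{equation}
If one $\rho_k$ is less than $\delta_0$, then $\sum\rho_k<\infty$, and \eqref{drop} implies $c\neq0$. Conversely, $c\ne0$ implies $\rho_k\to0$.

3. Let $c\neq0$. By \eqref{step}, $\liminf r_k\ge\gamma_1$, and $\limsup r_k\le\beta$ for every non-eigenvalue $\beta>\liminf r_k$. So $r=\lim r_k\in[\gamma_1,\infty]$ exists. If $r<\infty$, apply Proposition \ref{blow} to $u(k+\cdot)/a(u(k))$. We get $m(1)=e^{-2r}$ and $m(2)=e^{-4r}$, so $r$ is an eigenvalue by \eqref{three}.

For large $k$, summing \eqref{drop} gives $0\le\|u(k)\|_p^p-|c|^p\le CH_k$. By \eqref{pyth}, $|a(u(k))-c|\le CH_k$, and hence $H(u(k)|c)\le CH_k$. Lemma \ref{rel} and \eqref{HG} now give
\begin{equation}\label{sand}
H_{k+2}\le CH(u(t))\le C'G(u(t)|c)\le C''H_k\qquad(k+1\le t\le k+2).
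\end{equation}
Therefore $-\frac1{2t}\log G(u(t)|c)\to r$.

4. Let $p\le2$. Inequality \eqref{hold} gives $\|D(u-c\vp)\|_p^2\le CG(u|c)$ for large $t$, which settles the case $r=\infty$. If $r<\infty$, then $G(u|c)\simeq H(u)$ for large $t$ by \eqref{sand}. Given $t_k\to\infty$, apply Lemma \ref{static} to $u(t_k)/c$ with $\ve_k^2=H(u(t_k)/c)$. The limit $h$ is nonzero by \eqref{st1}. Fatou's lemma therefore shows that $\|u-c\vp\|_p^2\ge C^{-1}G(u|c)$ for large $t$. So the two norms have the same exponent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}(iii)]
Choose $\beta>\gamma_1$ such that $(\gamma_1,\beta]$ contains no eigenvalue. The conditions
$$g\not\equiv0,\qquad\rho_0<\min\{\delta_0,\delta(\beta)\},\qquad H_1>e^{-2\beta}H_0$$
define an open subset of $L^p(\Omega)$. For such data, \eqref{contr} and \eqref{step} give $c\ne0$ and $H_{k+1}\ge e^{-2\beta}H_k>0$ for all $k$. Hence $r=\gamma_1$.

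To see that the set is nonempty, approximate a multiple of $e_1$ by $\phi\in X_0$ with
$$(\phi,\vp)=0,\qquad\tfrac p2(\phi,\phi)=1,\qquad\tfrac p2(\phi,e_1)^2e^{-2\gamma_1}>e^{-2\beta}.$$
Let $g_k=\vp+\phi/k$, so that $G(g_k|1)\le Ck^{-2}$. By Lemma \ref{static}, $k^2H(g_k|1)$ and $k^2H(g_k)$ tend to $1$, and $h_0=\phi$ in Proposition \ref{blow}. Thus $m(1)>e^{-2\beta}$, and $g_k$ belongs to the set for some large $k$.
\end{proof}

\section{General domains}\label{S5}
In this section $p>2$ and $\Omega$ is arbitrary. For smooth or convex domains, the first estimate below is contained in \cite{FT,YZ}. The second is an inequality of {\L}ojasiewicz type.

\begin{lem}\label{loj}
Let $u\in\W$, $b=\int u\vp^{p-1}$ and $w=u-b\vp$. Then
\begin{equation}\label{stab}
\|Dw\|_p^p\le CE(u).
\end{equation}
Moreover, there is $\delta>0$ such that if $E(u)\le\delta\|u\|_p^p$ and $L=-\Delta_pu-\lambda J(u)$ belongs to $L^q(\Omega)$, then
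$$E(u)^{1/q}\le C\|L\|_q.$$
\end{lem}
\begin{proof}
By Rellich's theorem and the simplicity of $\lambda$, we have $E(w)\ge C^{-1}\|Dw\|_p^p$ on the hyperplane $\int w\vp^{p-1}=0$. Let $Z=Du-u\xi=Dw-w\xi$. By \eqref{picone}, $E(w)\le C\|Dw\|_p^{p-2}\|Z\|_p^2$ and $\|Z\|_p^p\le CE(u)$. This proves \eqref{stab}.

For the second claim, \eqref{stab} and homogeneity allow us to assume $b=1$. Write $E=E(u)$ and $\Sigma=\|L\|_qE^{1/p}$. Then $|\int L\zeta|\le C\Sigma$ whenever $|\zeta|\le C|w|$.

Let $z=(\frac34\vp-u)^+\le|w|$ and $S=\{z>0\}$. On $S$ we have $\vp+|u|\le C|w|$. So $|S|\to0$ as $\delta\to0$, and the Sobolev inequality gives $\int_S|w|^p\le o(1)E$. Since $\frac34\vp$ solves \eqref{EV},
\begin{align*}
-\int Lz&=\int\big(J(\tfrac34D\vp)-J(Du)\big)\cdot Dz-\lambda\int\big(J(\tfrac34\vp)-J(u)\big)z\\
&\ge C^{-1}\|Dz\|_p^p-o(1)E.
\end{align*}
Thus $\|Dz\|_p^p\le C\Sigma+o(1)E$.

Next let $\theta=\vp^p/\max\{u,\vp/2\}^{p-1}\in\W$. Since $|u-\theta|\le C|w|$,
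$$E=\int Lu\le C\Sigma+\int\big(J(Du)\cdot D\theta-\lambda J(u)\theta\big).$$
On $\{u\ge\vp/2\}$, Young's inequality bounds the last integrand by $|D\vp|^p-\lambda\vp^p$, whose integral over $\Omega$ is zero. On $S'=\{u<\vp/2\}$ we have $\theta=2^{p-1}\vp$, $\vp+|u|\le Cz$ and $Du=\frac34D\vp-Dz$. By \eqref{picone}, the last integral is therefore at most
$$C\int_{S'}\big(|Du|^p+|D\vp|^p+|u|^p+\vp^p\big)\le C\int\big(|Dz|^p+s^pz^p+z^p\big)\le C\|Dz\|_p^p.$$
Hence $E\le C\Sigma+o(1)E$, which proves the claim for small $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(i)]
By Corollary \ref{eig}, we may assume that $g\not\equiv0$ and that $e(t)=\Lambda(t)-\lambda=E(u)/\|u\|_p^p$ decreases to $0$. Since $p>2$,
\begin{equation}\label{Jt}
\partial_tJ(u)=\tfrac2q|u|^{(p-2)/2}\partial_tV(u),\qquad\|\partial_tJ(u)\|_q\le\tfrac2q\|u\|_p^{(p-2)/2}\|\partial_tV(u)\|_2.
\end{equation}
By \eqref{mass}, \eqref{diss} and Lemma \ref{loj}, for almost every large $t$,
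$$e'\le-\frac4q\frac{\|\partial_tV(u)\|_2^2}{\|u\|_p^p}+qe^2\le-C^{-1}e^{2/q}+qe^2\le-(2C)^{-1}e^{2/q}.$$
As $e$ is monotone and $2/q-1=(p-2)/p$, it follows that $e=O(t^{-p/(p-2)})$.

This function is integrable at infinity, and $\frac d{dt}\log\|u\|_p^p=-qe$. So $c\ne0$ and $\|u\|_p-|c|=O(t^{-2/(p-2)})$. By \eqref{stab}, $\|D(u-b(t)\vp)\|_p=O(t^{-1/(p-2)})$, where $b(t)\to c$. Since $\big||b|-\|u\|_p\big|\le\|u-b\vp\|_p$, also $b(t)-c=O(t^{-1/(p-2)})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Given Lemma \ref{energy} and Corollary \ref{eig}, it only remains to show that $\Lambda_\infty=\lambda$ implies $c\ne0$. We have just proved this for $p>2$. For $p\le2$, the functions $u(k)/\|u(k)\|_p$ form a minimizing sequence for the Rayleigh quotient, so they approach $\{\pm\vp\}$ in $L^p$. Then $\rho_k\to0$, and step 2 in the proof of Theorem \ref{T1}(ii) gives $c\neq0$.
\end{proof}

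\section{Perforated domains}\label{S6}
Let $2<p\le n$. We will remove small balls from the unit ball so that $\vp$ is nearly constant on certain regions. The linearized diffusion is very weak there. The following lemma turns this into a lower bound for one fixed solution, by means of Moser's logarithmic test function. We write $x^*=(-x_1,x_2,\dots,x_n)$ and $w^*(x)=w(x^*)$, and call $\Omega$ {\it symmetric} if $\Omega^*=\Omega$.

\begin{lem}\label{lower}
Let $\Omega$ be symmetric, with $B_{1/2}(0)\subset\Omega\subset B_1(0)$. Let $g=(2+x_1)\vp$ and $d(t)=\|D(u(t)-c\vp)\|_p$. For a nonzero $\chi\in C_c^\infty(\Omega\cap\{x_1>1/2\})$ with $0\le\chi\le1$, put
$$m=\int\vp^p\chi^2,\qquad\kappa=\int\vp^2|D\vp|^{p-2}|D\chi|^2.$$
There is $C_0=C_0(n,p)$ such that, for all $t\ge0$, $d(t)^{p-2}\le C_0$ and
$$d(t)\ge\frac m{C_0}\exp\Big[-\frac{C_0}m\Big(1+\kappa t+\|D\chi\|_\infty^2\int_0^td(\tau)^{p-2}d\tau\Big)\Big].$$
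\end{lem}
\begin{proof}
1. Here all constants depend only on $n$ and $p$; note that $\lambda\simeq1$. Lemma \ref{otto} gives $\vp\le u\le3\vp$. As $E(u)\le E(g)\le C$, the function $d$ is bounded, and $\int_0^\infty E(u)\,dt\le C$ by \eqref{mass}.

Since $\vp^*=\vp$, the function $u^*$ is also a solution. Let $\Omega^+=\Omega\cap\{x_1>0\}$. In view of \eqref{Jt}, we may test the difference of the two equations with $\min\{(u^*-u)^+/\sigma,1\}1_{\Omega^+}\in\W$. Letting $\sigma\to0$ gives
$$\frac d{dt}\int_{\Omega^+}(J(u^*)-J(u))^+\le\lambda\int_{\Omega^+}(J(u^*)-J(u))^+.$$
Hence $u\ge u^*$ in $\Omega^+$ for all $t$.

2. Let $F=\log(u/\vp)$ and $P=\xi+DF$. For bounded $\zeta\in W^{1,p}$ with compact support in $\Omega$, testing with $\vp^pu^{1-p}\zeta$ gives
$$(p-1)\int\vp^p\zeta\,\partial_tF=\int\vp^p\Big(\big(\lambda+(p-1)|P|^p-pJ(P)\cdot\xi\big)\zeta-J(P)\cdot D\zeta\Big).$$
The gradient of $(p-1)|P|^p-pJ(P)\cdot\xi$ with respect to $P$ is $p\,DJ(P)(P-\xi)$. Subtract the same identity for $F^*$. With $z=F-F^*$ and $F_\theta=F^*+\theta z$, we get
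$$(p-1)\int\vp^p\zeta\,\partial_tz=\int_0^1\!\!\int\vp^pDJ(\xi+DF_\theta)Dz\cdot(p\zeta DF_\theta-D\zeta)\,dx\,d\theta.$$
As $z\ge0$ in $\Omega^+$, we can take $\zeta=\chi^2/(z+\ve)$. Completing the square in $\chi D\log(z+\ve)$ gives
$$\frac d{dt}\int\vp^p\chi^2\log(z+\ve)\ge-C\int\vp^p(s^{p-2}+\Gamma^{p-2})(\Gamma^2+|D\chi|^2),\qquad\Gamma=|DF|+|DF^*|.$$
Now $uDF=Dw-w\xi$ with $w=u-c\vp$. So \eqref{picone} gives $\int\vp^p(s^{p-2}\Gamma^2+\Gamma^p)\le CE(u)$ and $\|\vp\Gamma\|_p\le Cd$. Therefore
$$\frac d{dt}\int\vp^p\chi^2\log(z+\ve)\ge-C\big(E(u)+\kappa+\|D\chi\|_\infty^2d^{p-2}\big).$$

3. At time $0$ we have $z\ge x_1\ge1/2$ on the support of $\chi$. At time $t$ we have $\int\vp^p|z|\le2\|w\|_p\le Cd(t)$, so Jensen's inequality gives $\int\vp^p\chi^2\log(z+\ve)\le m\log(\ve+Cd(t)/m)$. Integrate in time and let $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}(ii)]
Let $\Omega_0=B_1(0)$. We construct symmetric domains $\Omega_k$ and functions $\phi_k\in C_c^\infty(\Omega_k)$ by induction. Each $\Omega_k$ is obtained by removing finitely many disjoint closed balls from $\Omega_{k-1}$.

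At step $k$, choose a ball $B$ such that $\overline{2B}\subset\Omega_{k-1}\cap\{x_1>1-2^{-k}\}$ and such that $2B\cup2B^*$ misses the supports of $\phi_1,\dots,\phi_{k-1}$. Fix a nonzero $\chi_k\in C_c^\infty(B)$ with $0\le\chi_k\le1$. Let $m_k>0$ be the number given by Proposition \ref{flat}, and put
$$I_k(t)=C_0k+\int_k^t\eta(\tau)^{p-2}\frac{d\tau}\tau.$$
Since $I_k(t)=o(\log t)$, there is $t_k>k$ with
\begin{equation}\label{tk}
\frac{m_k}{C_0}\exp\Big[-\frac{C_0}{m_k}\big(2+\|D\chi_k\|_\infty^2I_k(t_k)\big)\Big]>t_k^{-1/(p-2)}.
\end{equation}
Proposition \ref{flat} now provides a domain $\Omega_k$ whose normalized positive extremal $\psi$ satisfies
\begin{equation}\label{keep}
\int_{\Omega_k}\psi^p\chi_k^2>m_k,\qquad\int_{\Omega_k}\psi^2|D\psi|^{p-2}|D\chi_k|^2<1/t_k.
\end{equation}
These conditions are open in $W^{1,p}_0(\Omega_k)$, and nonnegative normalized minimizing sequences converge strongly to $\psi$. So we can choose $\phi_k$ with the following property: \eqref{keep} holds for every nonnegative normalized function in $W^{1,p}_0(\Omega_k)$ whose Rayleigh quotient is at most that of $\phi_k$.

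The removed balls accumulate only at $(\pm1,0,\dots,0)$, so $\Omega=\bigcap\Omega_k$ is a symmetric domain containing $B_{1/2}(0)$. Since $\phi_k\in C_c^\infty(\Omega)$, its extremal $\vp$ satisfies \eqref{keep} for every $k$. Take $g=(2+x_1)\vp$, and suppose that for some $k$ we have $d(t)\le\eta(t)t^{-1/(p-2)}$ for all $t\ge k$. Then $\int_0^{t_k}d^{p-2}\le I_k(t_k)$. Lemma \ref{lower} and \eqref{tk} give $d(t_k)>t_k^{-1/(p-2)}$, a contradiction.
\end{proof}

\appendix
\section{Extremals on Lipschitz domains}\label{AppA}
We show that $s(x)\to\infty$ as $x\to\partial\Omega$ when $\Omega$ is Lipschitz. For $n=1$ this follows from the concavity of $\vp$. For $n\ge2$ we use the following result of Lewis and Nystr\"om \cite{LN}. Let $U$ be a Lipschitz domain, $y_0\in\partial U$, and let $\partial U$ be a Lipschitz graph in $B_R(y_0)$. If $w$ is positive and $p$-harmonic in $U\cap B_R(y_0)$ and vanishes continuously on $\partial U\cap B_R(y_0)$, then $|Dw|\ge w/(C\dist(\cdot,\partial U))$ in $U\cap B_{R/C}(y_0)$. Here $C$ depends only on $n$, $p$ and the Lipschitz constant.

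Suppose that $d_k=\dist(x_k,\partial\Omega)\to0$ while $s(x_k)$ stays bounded. Extend $\vp$ by zero and set $w_k(y)=\vp(x_k+d_ky)/\vp(x_k)$. This function solves $-\Delta_pw_k=\lambda d_k^pw_k^{p-1}$ in $U_k=(\Omega-x_k)/d_k$, and it is a subsolution in $\R^n$. Along a subsequence, $U_k$ converges to a Lipschitz epigraph $U$ containing $0$.

Harnack chains bound $w_k$ on each fixed ball by $C\dist(\cdot,\partial U_k)^{-N}$, with $C$ and $N$ independent of $k$. So a small positive power of $w_k$ is bounded in $L^1$ on that ball. The local maximum principle and the boundary H\"older estimate \cite{Tr67} then show that the $w_k$ are locally bounded and equicontinuous. By the interior $C^{1,\alpha}$ estimate, a subsequence converges locally uniformly in $\R^n$ and in $C^1_{loc}(U)$. The limit $w$ is $p$-harmonic in $U$ and vanishes on $\partial U$, with $w(0)=1$ and $Dw(0)=0$. It is positive by Harnack's inequality. For large $R$, this contradicts the result quoted above.

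\section{Flattening an extremal}\label{AppB}
The second step below is the homogenization argument of Cioranescu and Murat \cite{CM}, in the form needed here.

\begin{prop}\label{flat}
Let $2<p\le n$. Let $U$ be a bounded symmetric domain, $B$ a ball with $\overline{2B}\subset U\cap\{x_1>0\}$, and $\chi\in C_c^\infty(B)$ nonzero. There are $m>0$ and symmetric domains $U_j$, each obtained from $U$ by removing finitely many disjoint closed balls contained in $2B\cup2B^*$, whose normalized positive extremals $\vp_j$ satisfy
$$\int_U\vp_j^p\chi^2>m,\qquad\int_U\vp_j^2|D\vp_j|^{p-2}|D\chi|^2\to0.$$
\end{prop}
\begin{proof}
1. Let $\psi>0$ be an extremal of $U\setminus(\overline B\cup\overline B^*)$, with eigenvalue $\lambda'$. Extended by zero, it is continuous in $U$. Choose $0<2\delta<\min_{\partial(2B)}\psi$. Let $\Theta$ be smooth and convex, constant on $[0,\delta]$, and equal to the identity on $[2\delta,\infty)$. Define $\tilde\vp=\Theta(\psi)$ in $2B\cup2B^*$ and $\tilde\vp=\psi$ elsewhere.

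Then $\tilde\vp\in C^1(U)\cap W^{1,p}_0(U)$ is positive, and it is constant on $B$. It solves $-\Delta_p\tilde\vp+\mu\tilde\vp^{p-1}=\lambda'\tilde\vp^{p-1}$, where
$$\mu=\lambda'\Big(1-\Big(\frac{\psi\Theta'(\psi)}{\Theta(\psi)}\Big)^{p-1}\Big)+(p-1)\frac{\Theta'(\psi)^{p-2}\Theta''(\psi)|D\psi|^p}{\Theta(\psi)^{p-1}}\ge0$$
in $2B\cup2B^*$, and $\mu=0$ elsewhere. The function $\mu$ is continuous, symmetric and compactly supported in $2B\cup2B^*$. The proof of \eqref{picone}, combined with Fatou's lemma, shows that
\begin{equation}\label{pot}
\int_U|Dw|^p+\mu|w|^p\ge\lambda'\int_U|w|^p\qquad(w\in W^{1,p}_0(U)),
\end{equation}
with equality exactly for the multiples of $\tilde\vp$.

2. Let $x_i$ be the points of $\ell\mathbb Z^n$ at which $\mu>0$. Let $Q_i$ be the cube of side $\ell$ and $B_i$ the ball of radius $\sigma\ell$ centered at $x_i$, where $\sigma<1/2$. Because $p\le n$, there is a closed concentric ball $K_i\subset B_i$ whose $p$-capacity relative to $B_i$ is $\mu(x_i)\ell^n$. If $w_i$ denotes the mean of $w$ on $\partial B_i$, the trace and Poincar\'e inequalities give
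\begin{equation}\label{trace}
\int_{Q_i}|w-w_i|^p\le C_\sigma\ell^p\int_{Q_i}|Dw|^p.
\end{equation}
Take $\sigma=\sigma_j\to0$ and $\ell=\ell_j\to0$ with $C_\sigma\ell^p\to0$. Set $U_j=U\setminus\bigcup K_i$ and $N_j=\bigcup B_i$, so that $|N_j|\to0$.

Multiply $\tilde\vp$ in each $B_i$ by the capacitary function that equals $0$ on $K_i$ and $1$ on $\partial B_i$. The resulting functions tend to $\tilde\vp$ in $L^p$, and their $p$-Dirichlet integrals tend to $\int_U|D\tilde\vp|^p+\mu\tilde\vp^p$. Hence $\limsup\|D\vp_j\|_p^p\le\lambda'$. Along a subsequence, $\vp_j\to w$ weakly in $W^{1,p}_0(U)$ and strongly in $L^p$.

Passing to spherical means does not increase the energy, so $\int_{B_i}|D\vp_j|^p\ge\mu(x_i)\ell^n(\vp_j)_i^p$. With \eqref{trace}, this gives $\liminf\int_{N_j}|D\vp_j|^p\ge\int_U\mu w^p$. Also, $1_{U\setminus N_j}D\vp_j\rightharpoonup Dw$ in $L^p$. Therefore
$$\int_U|Dw|^p\le\limsup_{j\to\infty}\int_{U\setminus N_j}|D\vp_j|^p\le\lambda'-\int_U\mu w^p\le\int_U|Dw|^p,$$
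where the last step is \eqref{pot}. So $w=\tilde\vp/\|\tilde\vp\|_p$, and $1_{U\setminus N_j}D\vp_j\to Dw$ strongly in $L^p$.

In particular, $D\vp_j\to0$ in measure on $B$, so $|D\vp_j|^{p-2}\rightharpoonup0$ in $L^{p/(p-2)}(B)$. Since $\vp_j^2\to w^2$ in $L^{p/2}$, the proposition follows with $m=\frac12\int_Uw^p\chi^2$, after discarding finitely many $j$.
\end{proof}

\end{document}
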